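\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title[The Kennel--Engelmann Equations with Collisions]{Global Well-Posedness for the Kennel--Engelmann Equations with Collisions}
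\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the self-consistent quasilinear equations of a magnetised plasma, with three velocity dimensions, oblique waves and all cyclotron harmonics. In the presence of a linear Fokker--Planck collision operator, however weak, we prove that large data generate a unique global strong solution, which depends on the data in a Lipschitz manner. The Coulomb test-particle operator is included. We also show that without collisions smooth data can break down in finite time. The main step bounds the growth rate of every wave in terms of the total wave energy and weighted $L^2$ norms of the distribution function and its time derivative. It combines a level-set argument for the stream function of the particle flux with a count of the zeros of the diffusion coefficients along the resonant planes.
\end{abstract}

\maketitle
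\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the Cauchy problem for the wave--particle system
\begin{equation}\label{eq:main}
\partial_t f=\dv\big(D[N]\nabla f\big)+\dv(a\nabla f+cf),\qquad \partial_t N=\Gamma[f]\,N .
\end{equation}
Here $f(t,v)\ge0$ is the distribution of particle velocities $v=(v_\perp,s)\in\RR^2\times\RR$ in a uniform magnetic field directed along $e_s$. It depends on $v_\perp$ only through $r=|v_\perp|$. The unknown $N(t,k)\ge 0$ is the action density of the wave modes $k$, which range over a measure space $(K,\mu)$. The mode $k$ has frequency $\omega$ and wave numbers $k_\parallel,k_\perp$, and the gyrofrequency is normalised to one. The \emph{diffusion matrix} and the \emph{growth rate} are
\begin{equation}\label{eq:DGamma}
\begin{aligned}
D[N](v)&=\sum_{\ell\in\ZZ}\int_K N\,b_\ell\,X_\ell\otimes X_\ell\,\delta(s-s_\ell)\dd\mu(k),\\
\Gamma[f](k)&=\sum_{\ell\in\ZZ}\int_{\RR^3} b_\ell\,X_\ell\cdot\nabla f\,\delta(s-s_\ell)\dd v,
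\end{aligned}
\qquad s_\ell=\frac{\omega-\ell}{k_\parallel},\quad X_\ell=k_\parallel e_s+\frac{\ell}{r}e_r .
\end{equation}
The coupling coefficients are given in terms of Bessel functions by
\begin{equation}\label{eq:b}
b_\ell(k,r)=\big|p_+\,rJ_{\ell+1}(k_\perp r)+p_-\,rJ_{\ell-1}(k_\perp r)+p_0\,s_\ell J_\ell(k_\perp r)\big|^2,
\end{equation}
where $p_\pm(k)$ and $p_0(k)$ contain the polarisation and all normalising factors. The fields $a(v)$ and $c(v)$ describe collisions with a thermal background.

\smallskip
\noindent\textbf{Background.}
Quasilinear theory was introduced by Vedenov, Velikhov and Sagdeev \cite{VVS} and by Drummond and Pines \cite{DP} to describe how an unstable plasma responds to the waves that it excites. The magnetised form \eqref{eq:DGamma}--\eqref{eq:b} is that of Kennel and Engelmann \cite{KE}. It underlies the theory of particle scattering in the radiation belts \cite{KP}. Together with a collision operator, it is the standard description of radio-frequency heating and current drive; see \cite{Karney}. As is customary, the dispersion relation and the polarisation are prescribed.

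\smallskip
\noindent\textbf{Literature review.}
Bardos and Besse \cite{BB} study the derivation of quasilinear diffusion from the Vlasov equation. The closest work on the Cauchy problem is by Huang and Gamba \cite{HG}, who record the well-posedness of quasilinear theory as an open problem. They construct global weak solutions of the collisionless electrostatic model in one dimension and identify their long-time limit, without claiming uniqueness. Their proof uses the reduction of Ivanov and Rudakov \cite{IR} to a scalar equation, for which each velocity must resonate with a single wave. For the magnetised system, Huang, Abdelmalik, Breizman and Gamba \cite{HABG} give a conservative numerical scheme. We know of no earlier global existence or uniqueness theorem for that system, with or without collisions.

\smallskip
\noindent\textbf{Novelty.}
We decide whether strong solutions of \eqref{eq:main} exist globally. With collisions of any positive strength they do, and they are unique and stable (Theorem \ref{thm:main}). Without collisions they need not (Theorem \ref{thm:breakdown}).

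Collisions give a lower bound on the diffusion, but the main obstacle is the lack of an upper bound. The energy controls $N$ only in $L^1$, so $D[N]$ is \emph{a priori} only integrable in $s$. Meanwhile $N$ depends exponentially on the traces of $\nabla f$ on the resonant planes $\{s=s_\ell\}$, and the parabolic energy estimate does not bound these traces. There is no reduction as in \cite{IR}, because each wave resonates with infinitely many planes and each plane with a continuum of waves.

We do not treat relativistic or unmagnetised resonances, nonlinear collision operators, or the continuation of collisionless solutions in a weak sense after breakdown.

\smallskip
\noindent\textbf{Approach.}
All the resonant planes are parallel. As in the theory of laminates \cite{CKV}, we express $\partial_s f$ on such a plane through the normal flux and the tangential derivative $\partial_r f$. The weights which appear are quotients of entries of the diffusion matrix. Their derivatives may be large when $N$ is large, but we show that their \emph{total variation} is bounded independently of $N$. This uses the classical method of counting zeros by Jensen's formula and a doubling bound, \textit{cf.}~\cite{DF}.

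It then suffices to bound $f$ and the flux through an arbitrary annulus of a resonant plane. This flux is an increment of a stream function, which solves a conjugate equation in the meridian half-plane, \textit{cf.}~\cite[Ch.~16]{AIM}. We bound both functions by the level-set methods of De Giorgi and Stampacchia \cite{DiB,St}, using only the integrability of $D[N]$ in $s$. For local boundedness under integrability conditions on general coefficients, and for the device of choosing good boundaries, see \cite{Tr,BS}. The resulting bound on $\Gamma[f]$ is linear in $\partial_t f$, which is what is needed to close the energy estimate for $\partial_t f$.

\smallskip
\noindent\textbf{Structure of the paper.}
The hypotheses and the notion of solution are given in \S\ref{sec:setup}, and the theorems in \S\ref{sec:results}. Weighted estimates for the linear problem are collected in \S\ref{sec:prelim}. The growth rate is estimated in \S\ref{sec:growth}. Theorems \ref{thm:main} and \ref{thm:breakdown} are proved in \S\ref{sec:proof1} and \S\ref{sec:proof2}. Two lemmas on entire functions are proved in Appendix \ref{sec:app}.

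\section{Set-up}\label{sec:setup}

\subsection{Notations}
We write $\jb{v}=(1+|v|^2)^{1/2}$ and
\[
\|z\|_m=\|\jb{v}^m z\|_{L^2(\RR^3)},\qquad \|z\|_{1,m}=\|z\|_m+\|\nabla z\|_m .
\]
The spaces $\cH$ and $\cV$ consist of the axisymmetric functions for which $\|z\|_m$, respectively $\|z\|_{1,m}$, is finite for every $m$. We also use $\cH$ for axisymmetric vector fields. A statement such as $z\in L^2(0,T;\cV)$ is required to hold for each of these norms. Components in the frame $(e_r,e_s)$ carry the subscripts $r$ and $s$. Norms on $K$ refer to $\mu$. For a function $h$ on an interval $I$, we set $\|h\|_{BV(I)}=\sup_I|h|+\Var_I h$.

Constants $C$ may depend on the quantities in (H1)--(H3) below and on the weight exponent $m$. Any further dependence is indicated.

\subsection{Notion of solution}
Let $K$ be a Borel subset of a Euclidean space and $\mu$ a finite Borel measure on $K$. We assume the following.
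\begin{itemize}
\item[(H1)] The functions $\omega,k_\parallel,k_\perp:K\to\RR$ and $p_\pm,p_0:K\to\mathbb C$ are bounded and Borel, with $\inf\omega>0$, $\inf|k_\parallel|>0$ and $k_\perp\ge0$.
\item[(H2)] For all $\ell\in\ZZ$ and all Borel sets $E\subset\RR$, we have $\mu(\{s_\ell\in E\})\le C|E|$.
\item[(H3)] The symmetric matrix field $a$ and the vector field $c$ are Lipschitz and invariant under rotations about $e_s$. Moreover, $a$ is bounded and $a\ge\nu\jb{v}^{-4}\mathrm{Id}$ for some $\nu>0$.
\end{itemize}

By (H1),
\begin{equation}\label{eq:sl}
C^{-1}\jb{\ell}\le\jb{s_\ell(k)}\le C\jb{\ell}.
\end{equation}
By (H2), for each $\ell$ we may disintegrate $\mu=\int_\RR\mu_{\ell,s}\dd s$, where $\mu_{\ell,s}$ is carried by $\{s_\ell=s\}$ and has mass at most $C$. The precise meaning of \eqref{eq:DGamma} is
\[
D[N]=\sum_\ell\int_K Nb_\ell\,X_\ell\otimes X_\ell\dd\mu_{\ell,s},\qquad
\Gamma[f]=\sum_\ell\int_{\RR^2}(b_\ell X_\ell\cdot\nabla f)(v_\perp,s_\ell)\dd v_\perp .
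\]
The first sum has at most $C\jb{s}$ nonzero terms. For $f\in\cV$ the second converges absolutely in $L^1(K)$, with norm at most $C\int\jb{v}^3|\nabla f|\dd v$, by Lemma \ref{lem:bessel}(a) below. We put
\[
\M=a+D[N],\qquad L_Nz=\dv(\M\nabla z+cz).
\]

\begin{definition}[Admissible data]
The pair $(f_0,N_0)$ is \emph{admissible} if $0\le f_0\in\cV$, $0\le N_0\in L^\infty(K)$ and $g_0:=L_{N_0}f_0\in\cH$.
\end{definition}

\begin{definition}[Strong solution]\label{def:strong}
A \emph{strong solution} on $[0,T]$ is a pair $(f,N)$ with
\[
f\in L^\infty(0,T;\cV),\qquad \partial_tf\in L^\infty(0,T;\cH),\qquad \Gamma[f]\in L^\infty((0,T)\times K),
\]
such that $N(t)=N_0\exp\int_0^t\Gamma[f]\dd\tau$, $f(0)=f_0$, and $\partial_tf=L_Nf$ in distributions.
\end{definition}

\begin{rem}[Examples]
Hypothesis (H3) holds for the Lenard--Bernstein operator, where $a=\nu\,\mathrm{Id}$ and $c=\nu v$. It also holds for the Landau--Coulomb operator with a fixed Maxwellian background, where $c=av$ and the least eigenvalue of $a$ is of order $\jb{v}^{-3}$.

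Let $K$ be a compact set of wave vectors with Lebesgue measure, and let $\omega$ be smooth near $K$. Then (H2) holds if $\nabla_k\omega\ne s_\ell e_s$ on $K$ for every $\ell$, since each $s_\ell$ is then a submersion and $s_\ell/\ell\to-1/k_\parallel$ smoothly. Suppose also that $p_\pm,p_0,N_0$ are Lipschitz and that $N_0$ is supported in the interior of $K$. Then $D[N_0]$ and its first derivatives grow at most polynomially, so every nonnegative axisymmetric Schwartz function $f_0$ gives admissible data. The hypotheses also allow several wave branches, and spectra carried by a line of wave vectors.
\end{rem}

\subsection{Technical results used in the paper}
We use two standard iteration lemmas; see \cite[Ch.~I, Lemma 4.1]{DiB} and \cite[Lemme 4.1]{St}.

\begin{lemma}[Iteration]\label{lem:iter}
\begin{itemize}
\item[(a)] Let $\Lambda\ge1$ and $0\le Y_{q+1}\le\Lambda8^q(Y_q^{5/3}+Y_q^{4/3})$ for $q\ge0$. If $0\le Y_0\le(2\Lambda)^{-3}8^{-9}$, then $Y_q\le8^{-3q}Y_0$ for all $q$.
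\item[(b)] Let $h\ge0$ be nonincreasing, with $(\kappa'-\kappa)^3h(\kappa')\le\Lambda^3h(\kappa)^{5/4}$ for $\kappa'>\kappa\ge\kappa_0$. Then $h(\kappa)=0$ for $\kappa>\kappa_0+32\Lambda h(\kappa_0)^{1/12}$.
\end{itemize}
\end{lemma}

The next two lemmas are proved in Appendix \ref{sec:app}. The first contains all that we need about the Bessel functions.

\begin{lemma}[Coupling coefficients]\label{lem:bessel}
The following hold uniformly in $k\in K$ and $\ell\in\ZZ$.
\begin{itemize}
\item[(a)] We have $b_\ell\le C\jb{r}^2$ and $|\partial_rb_\ell|\le Cr\jb{r}$. If $\ell\neq0$, then $b_\ell\le Cr^2$.
\item[(b)] The function $b_\ell(k,\cdot)$ has an entire extension, and for $R\ge1$
\[
\sup_{|z|\le3R}|b_\ell(k,z)|\le e^{C(R+|\ell|)^2}\int_0^1b_\ell(k,r)\dd r .
\]
\end{itemize}
\end{lemma}

\begin{lemma}[Variation of a quotient]\label{lem:quotient}
Let $U,V$ be entire and real on $\RR$, with $V>0$ and $|U|\le V$ on $[0,R]$. Suppose that $\sup_{|z|\le3R}(|U|+|V|)\le e^\Lambda V(r_0)$ for some $r_0\in[0,R]$. Then $\Var_{[0,R]}(U/V)\le C(1+\Lambda)$, where $C$ is an absolute constant.
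\end{lemma}

\section{Main Results}\label{sec:results}

\subsection{Statements of Main Results}
We measure the size of a solution by
\[
\cW(t)=\frac12\int_{\RR^3}\jb{v}^2f\dd v+\int_K\omega N\dd\mu,
\]
which is the total energy plus half the mass. For two admissible pairs we set
\[
d_m=\|N_0^1-N_0^2\|_{L^\infty}+\|f_0^1-f_0^2\|_{1,m}+\|g_0^1-g_0^2\|_m .
\]

\begin{thm}[Global well-posedness]\label{thm:main}
Assume \textup{(H1)--(H3)}. For all admissible data and every $T>0$, system \eqref{eq:main} has exactly one strong solution on $[0,T]$. It satisfies $f\ge0$, $f\in C([0,T];\cV)$ and $\partial_tf\in C([0,T];\cH)\cap L^2(0,T;\cV)$. Mass is conserved, and
\begin{equation}\label{eq:energy}
\ddt\cW=\int_{\RR^3}f\,\big(\dv(av)-c\cdot v\big)\dd v .
\end{equation}
For every $m$ there is $m'$ such that any two solutions satisfy
\[
\sup_{[0,T]}\Big(\|f^1-f^2\|_{1,m}+\|N^1-N^2\|_{L^\infty}\Big)\le C\,d_{m'},
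\]
where $C$ depends on $T$ and on bounds for finitely many norms of $N_0^i$, $f_0^i$ and $g_0^i$.
\end{thm}

The data may be arbitrarily large and $\nu$ arbitrarily small. The second result shows that the theorem fails without collisions, already for whistler waves travelling along the field. Let $\mu$ be Lebesgue measure and take
\begin{equation}\label{eq:whistler}
K=[2,3],\quad k_\parallel=k,\quad k_\perp=0,\quad \omega=\frac{k^2}{1+k^2},\quad p_-=1,\quad p_+=p_0=0 .
\end{equation}
Then (H1) and (H2) hold, $b_1=r^2$, and $b_\ell=0$ for $\ell\ne1$. The map $s_1(k)=-1/(k+k^3)$ is an increasing diffeomorphism of $K$ onto an interval $I=[s_-,s_+]\subset(-\infty,0)$.

\begin{thm}[Breakdown without collisions]\label{thm:breakdown}
Let $a=0$ and $c=0$, and assume \eqref{eq:whistler}. Let $(f_0,N_0)$ be admissible, with $\log N_0\in L^1(K)$. Put $\rho_0=\int f_0\dd v_\perp$ and $\Pi_0=\int r^2f_0\dd v_\perp$, and suppose that
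\[
\delta_0:=\Pi_0(s_+)-\Pi_0(s_-)-\int_I\rho_0\dd s>0 .
\]
If a strong solution exists on $[0,T]$, then $T\le\big(2\cW(0)+\|\log N_0\|_{L^1}\big)/\delta_0$.
\end{thm}

\begin{rem}[Smooth data which break down]
Let $f_0$ be the centred bi-Maxwellian with parallel temperature $1$ and perpendicular temperature $\tau$. Then $\Pi_0=2\tau\rho_0$ and $\rho_0$ is strictly increasing on $I$, so $\delta_0>0$ for large $\tau$. For $N_0$ one may take any positive multiple of $\exp(-[(k-2)(3-k)]^{-1/2})$, whose extension by zero is smooth.
\end{rem}

\subsection{Summary of the Strategy}
\begin{itemize}
\item[(i)] In \S\ref{sec:prelim} we prove weighted energy estimates whose constants involve $N$ only through $\|N\|_{L^1}$.
\item[(ii)] In \S\ref{sec:growth} we bound $\|\Gamma[f]\|_{L^\infty}$ at a fixed time, with the same dependence on $N$.
\item[(iii)] In \S\ref{sec:proof1} we solve the system with a truncated growth rate. Steps (i) and (ii) give a Gr\"onwall inequality for $\partial_tf$, which shows that a sufficiently high truncation never acts.
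\item[(iv)] In \S\ref{sec:proof2} we show that, without collisions, an average of $\log N$ grows linearly as long as the solution is strong. This is incompatible with conservation of energy.
\end{itemize}
Hypotheses (H1)--(H3) are in force throughout \S\ref{sec:prelim}--\S\ref{sec:proof1}.

\section{Preliminary Estimates}\label{sec:prelim}

For $0\le N\in L^\infty(K)$, let $n(s)=\sum_\ell\int N\dd\mu_{\ell,s}$. For fixed $k$ the points $s_\ell(k)$ are spaced by $1/|k_\parallel|$, so a unit interval contains at most $C$ of them. Together with \eqref{eq:sl}, this gives
\begin{equation}\label{eq:n}
\sup_{i\in\ZZ}\int_i^{i+1}n\dd s\le C\|N\|_{L^1},\qquad n(s)\le C\jb{s}\|N\|_{L^\infty}.
\end{equation}
On the plane $s=s_\ell$ we have $X_\ell\cdot v=\omega$. Lemma \ref{lem:bessel}(a) therefore yields
\begin{equation}\label{eq:Dbound}
0\le D[N]\le C\jb{v}^2n(s)\,\mathrm{Id},\qquad D[N]v\cdot v\le C\jb{v}^2n(s).
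\end{equation}
For $w\in H^1(\RR^3)$ and $s\in[i,i+1]$, the integral $\int w^2(v_\perp,s)\dd v_\perp$ is at most the integral of $w^2+2|w\,\partial_sw|$ over $\RR^2\times[i,i+1]$. Hence
\begin{equation}\label{eq:trace}
\int n\,w^2\dd v\le C\|N\|_{L^1}\int\big(w^2+|w\,\partial_sw|\big)\dd v .
\end{equation}
We write $\varphi=\jb{v}^m$ and $\cE_m(z)=\int\varphi^2\,\M\nabla z\cdot\nabla z\dd v$. By (H3),
\begin{equation}\label{eq:lower}
\nu\|\nabla z\|_{m-2}^2\le\cE_m(z).
\end{equation}

\begin{lemma}[Weighted coercivity]\label{lem:coercive}
Let $z\in\cV$, let $H\in\cH$ be a vector field, and let $m\ge0$. Then
\[
2\big\langle L_Nz+\dv H,\varphi^2z\big\rangle\le-\cE_m(z)+C\|z\|_m^2+C\int\varphi^2\,\M^{-1}H\cdot H\dd v,
\]
where $C$ depends on $N$ only through an upper bound for $\|N\|_{L^1}$.
\end{lemma}

\begin{proof}
Let $Y$ be the last integral, and let $Z=\int z^2\,\M\nabla\varphi\cdot\nabla\varphi\dd v$. The drift contributes $\int\varphi^2z^2(\frac12\dv c-c\cdot\nabla\log\varphi)\dd v\le C\|z\|_m^2$ to the pairing. By the Cauchy--Schwarz inequality, the pairing is thus at most
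\[
-\cE_m+2\sqrt{\cE_mZ}+\sqrt Y\big(\sqrt{\cE_m}+2\sqrt Z\big)+C\|z\|_m^2\le-\tfrac34\cE_m+C\big(Y+Z+\|z\|_m^2\big).
\]
The second bound in \eqref{eq:Dbound} gives $\M\nabla\varphi\cdot\nabla\varphi\le C\jb{v}^{2m-2}(1+n)$. Applying \eqref{eq:trace} to $w=\jb{v}^{m-1}z$, we get
\[
Z\le C\|z\|_m^2+C\|z\|_m\|\nabla z\|_{m-2}.
\]
We conclude by \eqref{eq:lower} and Young's inequality.
\end{proof}

\begin{lemma}[The linear problem]\label{lem:linear}
Let $N\ge0$, with $N,\partial_tN\in L^\infty((0,T)\times K)$.
\begin{itemize}
\item[(a)] For $z_0\in\cH$ and $H\in L^2(0,T;\cH)$, the problem $\partial_tz=L_Nz+\dv H$, $z(0)=z_0$, has a unique solution in $C([0,T];\cH)\cap L^2(0,T;\cV)$. With the constant of Lemma \ref{lem:coercive},
\begin{equation}\label{eq:lin}
\ddt\|z\|_m^2+\cE_m(z)\le C\|z\|_m^2+C\int\varphi^2\,\M^{-1}H\cdot H\dd v .
\end{equation}
If $H=0$ and $z_0\ge0$, then $z\ge0$.
\item[(b)] Let $f$ be the solution with $H=0$ and datum $f_0\in\cV$, and suppose that $g_0=L_{N(0)}f_0\in\cH$. Then $\partial_tf$ is the solution in \textup{(a)} with datum $g_0$ and $H=D[\partial_tN]\nabla f$. In particular, $f\in C([0,T];\cV)$.
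\end{itemize}
\end{lemma}

\begin{proof}
\noindent 1. \textit{Existence and uniqueness}:
By \eqref{eq:n}, \eqref{eq:Dbound} and (H3), both $\M$ and $\M^{-1}$ grow at most polynomially. The Dirichlet problem on a ball centred at the origin is therefore uniformly parabolic, and it has a unique, hence axisymmetric, weak solution \cite[Ch.~3]{LM}. Extended by zero, these solutions satisfy \eqref{eq:lin} uniformly in the radius. A weak limit gives a solution in $L^2(0,T;\cV)$.

Any solution in this class has $\varphi z\in L^2(0,T;H^1)$ and $\partial_t(\varphi z)\in L^2(0,T;H^{-1})$. It is therefore continuous with values in $\cH$ and may be tested with $\varphi^2z$. This gives \eqref{eq:lin} and uniqueness. Testing with the negative part of $z$, and using Lemma \ref{lem:coercive} with $m=0$, gives positivity.

\smallskip
\noindent 2. \textit{The time derivative}:
Set $f=f_0$ and $N=N(0)$ for $t<0$. The quotient $g_h(t)=(f(t)-f(t-h))/h$ vanishes at $t=0$ and solves
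\[
\partial_tg_h=L_{N(t)}g_h+\dv\Big(D\Big[\frac{N(t)-N(t-h)}h\Big]\nabla f(t-h)\Big)+\frac{\mathbf 1_{\{t<h\}}}{h}\,g_0 .
\]
The field under the divergence is bounded in $L^2(0,T;\cH)$ uniformly in $h$. The last term adds at most $h^{-1}\mathbf 1_{\{t<h\}}(\|g_0\|_m^2+\|g_h\|_m^2)$ to the right side of \eqref{eq:lin}. By Gr\"onwall's lemma, $g_h$ is bounded in $L^2(0,T;\cV)$. Letting $h\to0$ in the weak formulation proves (b).
\end{proof}

\begin{lemma}[Energy balance]\label{lem:energy}
Let $f\ge0$ be as in Lemma \ref{lem:linear}\textup{(b)}, and suppose that $\partial_tN=\Gamma[f]N$ on $[0,t_*]$. On this interval mass is conserved, \eqref{eq:energy} holds, and $\cW(t)\le e^{C_0t}\cW(0)$, where $C_0$ depends only on $a$ and $c$.
\end{lemma}

\begin{proof}
The decay of $f$ allows us to test with $1$ and with $\jb{v}^2/2$. Since $X_\ell\cdot v=\omega$ at resonance,
\begin{equation}\label{eq:exchange}
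\int v\cdot D[N]\nabla f\dd v=\int_K\omega N\,\Gamma[f]\dd\mu .
\end{equation}
This gives \eqref{eq:energy}. Finally, $|\dv(av)-c\cdot v|\le C\jb{v}^2$.
\end{proof}

\section{Boundedness of the Growth Rate}\label{sec:growth}

This section proves the central estimate. Time plays no role in it.

\begin{prop}[Bound on $\Gamma$]\label{prop:key}
There is an absolute constant $m_0$ with the following property. Let $0\le N\in L^\infty(K)$ and $f\in\cV$, and suppose that $F:=\dv(\M\nabla f)\in\cH$. Then
\[
\|\Gamma[f]\|_{L^\infty}\le C\,\cS_{m_0},\qquad\text{where}\quad \cS_m:=\cE_m(f)^{1/2}+\|f\|_m+\|F\|_m .
\]
The constant $C$ depends on $N$ only through an upper bound for $\|N\|_{L^1}$.
\end{prop}

We fix such $N$ and $f$, and write $\Phi=\M\nabla f$. We work on the squares
\[
S=(j,j+1)\times(i,i+1),\qquad R=2+j+|i|,\qquad i,j\in\ZZ,\ j\ge0,
\]
of the $(r,s)$ half-plane. In this section, $X\lesssim Y$ means $X\le CR^pY$. Here $C$ may depend on $m$ and on a bound for $\|N\|_{L^1}$, while $p$ is an absolute constant. In particular, $p$ does not depend on $m$. Within distance $3$ of $S$ we have $\jb{v}\ge R/C$ and
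\begin{equation}\label{eq:localM}
|\M|\lesssim1+n(s),\qquad|\M^{-1}|\lesssim1,\qquad\int_{i-3}^{i+4}(1+n)\dd s\le C .
\end{equation}

\subsection{The growth rate in terms of the flux}
Define
\[
A=D_{ss}=\sum_\ell\int_KNk_\parallel^2\,b_\ell\dd\mu_{\ell,s},\qquad B=rD_{sr}=\sum_\ell\int_KNk_\parallel\ell\,b_\ell\dd\mu_{\ell,s}.
\]
Then $r\Phi_s=(a_{ss}+A)\,r\partial_sf+(ra_{sr}+B)\,\partial_rf$. We solve for $\partial_sf$ and substitute into $\Gamma[f]$. For a.e.~$k$, this gives
\begin{equation}\label{eq:rep}
\Gamma[f](k)=2\pi\sum_\ell\int_0^\infty\big(P_\ell\,r\Phi_s+Q_\ell\,\partial_rf\big)\big|_{s=s_\ell(k)}\dd r,
\end{equation}
where
\begin{equation}\label{eq:PQ}
P_\ell=\frac{k_\parallel b_\ell}{a_{ss}+A},\qquad Q_\ell=\ell\,b_\ell-(ra_{sr}+B)P_\ell .
\end{equation}
Here and below, (H2) ensures that a property which holds for a.e.~$s$ holds at all the points $s_\ell(k)$ for a.e.~$k$.

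\begin{lemma}[Variation of the weights]\label{lem:BV}
If $s=s_\ell(k)\in[i,i+1]$, then $\|P_\ell\|_{BV[0,R]}+\|Q_\ell\|_{BV[0,R]}\lesssim1$. The constant is independent of $N$.
\end{lemma}

\begin{proof}
By \eqref{eq:sl}, all the harmonics contributing to $A(\cdot,s)$ and $B(\cdot,s)$ have modulus at most $CR$. Hence $|B|\le C_1RA$ for real $r$. We integrate the bound of Lemma \ref{lem:bessel}(b) against the nonnegative measures $Nk_\parallel^2\mu_{\ell',s}$ and sum over $\ell'$. It follows that $A$ and $B$ are entire in $r$, and
\[
\sup_{|z|\le3R}\big(|A|+|B|\big)\le e^{CR^2}\int_0^1A\dd r\le e^{CR^2}A(r_0),
\]
where $r_0$ maximises $A$ on $[0,1]$. Apply Lemma \ref{lem:quotient} with $V=1+A$, and with $U=1$ or $U=B/(C_1R)$. We find that
\[
y=\frac1{1+A}\qquad\text{and}\qquad\tilde y=\frac B{1+A}
\]
have $BV[0,R]$ norm at most $CR^3$. Set $\theta=1-y+a_{ss}y$. Then $\theta\ge\min(1,a_{ss})\ge R^{-4}/C$ on $[0,R]$, so $\|1/\theta\|_{BV[0,R]}\lesssim1$. Since
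\[
P_\ell=k_\parallel b_\ell\,y/\theta,\qquad Q_\ell=\ell\,b_\ell-k_\parallel b_\ell\,(ra_{sr}y+\tilde y)/\theta,
\]
the claim follows from Lemma \ref{lem:bessel}(a), (H3), and the fact that $BV$ is an algebra.
\end{proof}

\subsection{De Giorgi iteration for $f$}

\begin{lemma}[Local bound on $f$]\label{lem:supf}
For every $m$, we have $\|f\|_{L^\infty(S)}\lesssim R^{-m}\cS_m$.
\end{lemma}

\begin{proof}
We work in balls $B_\varrho\subset\RR^3$ centred at a point with $(r,s)\in S$.

\smallskip
\noindent 1. \textit{Caccioppoli inequality}:
Let $w=(f-\kappa)_+$ with $\kappa\ge0$. Let $0\le\eta\le1$ be a Lipschitz function vanishing outside $B_2$. Put $\Theta=1+\|\nabla\eta\|_{L^\infty}$ and $E=\{\eta w>0\}$. Testing $\dv\Phi=F$ with $\eta^4w$ gives
\[
\int\eta^4\,\M\nabla w\cdot\nabla w\le16\int\eta^2w^2\,\M\nabla\eta\cdot\nabla\eta+2\int|F|\eta^4w .
\]
We use \eqref{eq:localM}, and apply \eqref{eq:trace} to $\eta w$. With all norms taken in $L^2(E)$,
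\[
\|\eta^2\nabla w\|^2\lesssim\Theta^3\|w\|^2+\Theta^2\|w\|\,\|\eta^2\nabla w\|+\|F\|\,\|\eta^2w\| .
\]
Thus $\|\nabla(\eta^2w)\|^2\lesssim\Theta^4\|w\|^2+\|F\|\,\|\eta^2w\|$. The H\"older and Sobolev inequalities give $\|\eta^2w\|\le C|E|^{1/3}\|\nabla(\eta^2w)\|$, and so
\begin{equation}\label{eq:cacc}
\|\eta^2w\|\lesssim|E|^{1/3}\Theta^2\|w\|+|E|^{2/3}\|F\| .
\end{equation}

\smallskip
\noindent 2. \textit{Iteration}:
Let $\lambda>\|F\|_{L^2(B_2)}$, and set
\[
\kappa_q=\lambda(1-2^{-q}),\qquad B^q=B_{1+2^{-q}},\qquad Y_q=\lambda^{-1}\|(f-\kappa_q)_+\|_{L^2(B^q)} .
\]
In \eqref{eq:cacc}, take $\kappa=\kappa_{q+1}$, and take $\eta$ equal to $1$ on $B^{q+1}$ and to $0$ outside $B^q$, with $\Theta\le C2^q$. Then $|E|\le4^{q+1}Y_q^2$, and we obtain the recursion of Lemma \ref{lem:iter}(a) with $\Lambda\lesssim1$. Hence $f\le\lambda$ on $B_1$ whenever $\lambda>\|F\|_{L^2(B_2)}+C\Lambda^3\|f\|_{L^2(B_2)}$. The same applies to $-f$. Both local norms are at most $CR^{-m}\cS_m$.
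\end{proof}

\subsection{The stream function}

\begin{lemma}[Flux through an annulus]\label{lem:flux}
For every $m$, for a.e.~$s\in(i,i+1)$, and for all $j\le r_1<r_2\le j+1$,
\[
\Big|\int_{r_1}^{r_2}r\,\Phi_s(r,s)\dd r\Big|\lesssim R^{-m}\cS_m .
\]
\end{lemma}

\begin{proof}
In this proof, integrals and differential operators refer to the planar variables $(r,s)$, and $\nabla^\perp=(-\partial_s,\partial_r)$. We identify $\Phi$ with $(\Phi_r,\Phi_s)$, and $\M$ with its $2\times2$ block in the frame $(e_r,e_s)$. Then \eqref{eq:localM} remains true, $\Phi=\M\nabla f$, and $\dv(r\Phi)=rF$. Put $\varepsilon=R^{-m}\cS_m$ and
\[
S^*=\big((j-1,j+2)\times(i-1,i+2)\big)\cap\{r>0\}.
\]

\smallskip
\noindent 1. \textit{Removal of the source}:
Let $U$ be the gradient of the planar Newtonian potential of $\sqrt r\,F\mathbf 1_{S^*}$. Then $\dv U=\sqrt r\,F$ on $S^*$, and $\|U\|_{H^1(S^*)}\le C\|\sqrt r\,F\|_{L^2(S^*)}\le C\varepsilon$. Define
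\[
G=\sqrt r\,U-e_r\int_0^r(\mathbf 1_{S^*}U_r)(\varrho,s)\frac{\mathrm d\varrho}{2\sqrt\varrho}
=\sqrt r\,\Big(U-e_r\int_0^1(\mathbf 1_{S^*}U_r)(\tau r,s)\frac{\mathrm d\tau}{2\sqrt\tau}\Big).
\]
Then $\dv G=rF$ on $S^*$ and $G_s=\sqrt r\,U_s$. We use the Sobolev and trace inequalities for $U$, and Minkowski's inequality with $\int_0^1\tau^{-1/2-1/12}\dd\tau<\infty$. They give
\begin{equation}\label{eq:G}
\|G/\sqrt r\|_{L^{12}(S^*)}+\operatorname*{ess\,sup}_{i<s<i+1}\int_j^{j+1}|G_s|\dd r\lesssim\varepsilon .
\end{equation}

\smallskip
\noindent 2. \textit{Choice of a good rectangle}:
The field $r\Phi-G$ is divergence-free on the rectangle $S^*$. Hence $r\Phi-G=\nabla^\perp\psi$ for some $\psi\in H^1(S^*)$, and $\int_{S^*}|\nabla\psi|^2/r<\infty$. By \eqref{eq:localM} and \eqref{eq:G},
\[
\int_{S^*}|\nabla\psi|\le\Big(\int_{S^*}r|\M|\Big)^{1/2}\Big(\int_{S^*}r\,\M\nabla f\cdot\nabla f\Big)^{1/2}+\int_{S^*}|G|\lesssim\varepsilon .
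\]
If $j=0$, the trace of $\psi$ on the axis is constant. Indeed, the finiteness of $\int|\partial_s\psi|^2/r$ forces $\partial_s\psi(r_q,\cdot)\to0$ in $L^2$ along some sequence $r_q\to0$.

By Fubini's theorem, there is a rectangle $S'$ with $S\subset S'\subset S^*$ on whose boundary $\psi$ is continuous, with oscillation at most $C\int_{S^*}|\nabla\psi|$. We take its left side on the axis if $j=0$, and off the axis otherwise. After subtracting a constant, $|\psi|\le\kappa_0\lesssim\varepsilon$ on $\partial S'$.

\smallskip
\noindent 3. \textit{Energy of the truncations}:
For $\kappa\ge\kappa_0$, let $w=(\psi-\kappa)_+\in H^1_0(S')$ and $E_\kappa=\{w>0\}\subset S'$. We claim that
\begin{equation}\label{eq:curl}
\int_{S'}\nabla f\cdot\nabla^\perp w=0 .
\end{equation}
If $j\ge1$, this holds because $f\in H^1(S')$. If $j=0$, it holds with $w$ replaced by $w\min\{1,(r/h-1)_+\}$, for $h>0$. The derivative of this cut-off contributes at most
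\[
C\|\sqrt r\,\nabla f\|_{L^2(S')}\Big(\int_{S'\cap\{r<2h\}}w^2r^{-3}\Big)^{1/2}.
\]
This tends to zero with $h$, by Hardy's inequality $\int w^2r^{-3}\le\int|\partial_rw|^2r^{-1}$. So \eqref{eq:curl} holds in both cases.

On $E_\kappa$ we have $\nabla f=(r\M)^{-1}(\nabla^\perp w+G)$. Substituting in \eqref{eq:curl} and using the Cauchy--Schwarz inequality, we get
\[
\int_{S'}(r\M)^{-1}\nabla^\perp w\cdot\nabla^\perp w\le\int_{E_\kappa}(r\M)^{-1}G\cdot G .
\]
By \eqref{eq:localM}, \eqref{eq:G} and H\"older's inequality, it follows that
\begin{equation}\label{eq:Qw}
\mathcal Q:=\int_{S'}\frac{|\nabla w|^2}{1+n(s)}\lesssim\varepsilon^2|E_\kappa|^{5/6}.
\end{equation}

\smallskip
\noindent 4. \textit{A Sobolev inequality}:
Since $n$ depends only on $s$, the last bound in \eqref{eq:localM} gives
\[
\int\sup_rw\dd s\le\int_{S'}|\partial_rw|\le C\mathcal Q^{1/2},\qquad
\sup_s\int w^2\dd r\le\int\Big(\int|\partial_sw|\dd s\Big)^2\dd r\le C\mathcal Q .
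\]
The product of the two left sides bounds $\int_{S'}w^3$. Hence $\int_{S'}w^3\le C\mathcal Q^{3/2}$.

\smallskip
\noindent 5. \textit{Conclusion}:
For $\kappa'>\kappa\ge\kappa_0$, Step 4 and \eqref{eq:Qw} give $(\kappa'-\kappa)^3|E_{\kappa'}|\lesssim\varepsilon^3|E_\kappa|^{5/4}$. By Lemma \ref{lem:iter}(b), $\psi\lesssim\varepsilon$ on $S'$. The same argument applies to $-\psi$. Finally, $r\Phi_s=\partial_r\psi+G_s$, and the claim follows from \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $k$ outside a null set, fix $\ell$, and let $i=\lfloor s_\ell(k)\rfloor$. On each interval $(j,j+1)$ we integrate by parts in \eqref{eq:rep}, using the primitives $\int_j^r\varrho\,\Phi_s\dd\varrho$ and $f$. Lemmas \ref{lem:BV}, \ref{lem:supf} and \ref{lem:flux} give
\[
\Big|\int_j^{j+1}\big(P_\ell\,r\Phi_s+Q_\ell\,\partial_rf\big)\dd r\Big|\le CR^{p-m}\cS_m,
\]
where $p$ is an absolute constant. By \eqref{eq:sl}, $R\ge(1+j+|\ell|)/C$. The sum over $j$ and $\ell$ therefore converges, uniformly in $k$, for $m=m_0:=p+3$.
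\end{proof}

\section{Proof of Theorem \ref{thm:main}: Well-Posedness}\label{sec:proof1}

\subsection{Stability for bounded spectra}
We begin with two difference estimates. Unlike those of \S\ref{sec:growth}, their constants may depend on $\|N\|_{L^\infty}$.

\begin{lemma}[Lipschitz bound for $\Gamma$]\label{lem:lip}
There is an absolute constant $m_1$ with the following property. If $(N^1,f^1,F^1)$ and $(N^2,f^2,F^2)$ are as in Proposition \ref{prop:key}, then
\begin{align*}
\|\Gamma[f^1]-\Gamma[f^2]\|_{L^\infty}\le{}&C\big(\|f^1-f^2\|_{1,m_1}+\|F^1-F^2\|_{m_1}\big)\\
&+C\|N^1-N^2\|_{L^\infty}\big(\|f^2\|_{1,m_1}+\|F^2\|_{m_1}\big),
\end{align*}
where $C$ depends on bounds for $\|N^1\|_{L^\infty}$ and $\|N^2\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The functions $A$ and $B$ are linear in $N$. By Lemma \ref{lem:bessel}(a) and \eqref{eq:sl},
\[
|A|+|\partial_rA|+r^{-2}|B|+r^{-1}|\partial_rB|\le C\jb{v}^3\|N\|_{L^\infty}.
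\]
By symmetry $a_{sr}$ vanishes on the axis, so $|a_{sr}|\le Cr$. It follows from \eqref{eq:PQ} that, at $s=s_\ell(k)$ and with an absolute constant $p$,
\[
|P_\ell|+|\partial_rP_\ell|+r^{-2}|Q_\ell|+r^{-1}|\partial_rQ_\ell|\le C\jb{v}^p .
\]
The differences $P^1_\ell-P^2_\ell$ and $Q^1_\ell-Q^2_\ell$ obey the same bound with the extra factor $\|N^1-N^2\|_{L^\infty}$.

Freeze $s=s_\ell(k)$ in $P_\ell$ and $Q_\ell$, and regard them as functions of $r$ alone. Let $\Omega_\ell$ be a half-space bounded by $\{s=s_\ell\}$ on which $|s|\ge|s_\ell|$. We integrate by parts in $r$, and then apply the divergence theorem on $\Omega_\ell$. The latter is valid when $s_\ell$ is a Lebesgue point of $s\mapsto\Phi_s(\cdot,s)$ in the weighted $L^2$ spaces. The $\ell$-th term of \eqref{eq:rep} becomes
\[
\int_{\{s=s_\ell\}}\Big(P_\ell\Phi_s-\frac{\partial_rQ_\ell}{r}f\Big)\dd v_\perp
=\pm\int_{\Omega_\ell}\Big(P_\ell F+\partial_rP_\ell\,\Phi_r-\frac{\partial_rQ_\ell}{r}\,\partial_sf\Big)\dd v .
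\]
Subtract these formulas for the two triples, noting that
\[
\Phi^1-\Phi^2=\M^1\nabla(f^1-f^2)+D[N^1-N^2]\nabla f^2 .
\]
On $\Omega_\ell$ we have $\jb{(v_\perp,s_\ell)}\le\jb{v}$ and $\jb{\ell}\le C\jb{v}$. For $m_1$ large enough, the Cauchy--Schwarz inequality therefore bounds the difference by $\jb{\ell}^{-2}$ times the right side of the claim. Now sum over $\ell$.
\end{proof}

Fix $T,\Lambda>0$, and let $\mathcal B_\Lambda$ be the closed ball of radius $\Lambda$ in $L^\infty((0,T)\times K)$. Given admissible data and $\gamma\in\mathcal B_\Lambda$, put
\[
N_\gamma(t)=N_0\exp\int_0^t\gamma\dd\tau .
\]
Let $f_\gamma$ be the solution of $\partial_tf=L_{N_\gamma}f$, $f(0)=f_0$, given by Lemma \ref{lem:linear}.

\begin{lemma}[Dependence on $\gamma$ and on the data]\label{lem:stab}
For $i=1,2$, let $(f^i,N^i)$ be built in this way from $\gamma^i\in\mathcal B_\Lambda$ and admissible data $(f_0^i,N_0^i)$. For every $m$ there is $m'$ such that, for $t\le T$,
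\[
\Big(\|\Gamma[f^1]-\Gamma[f^2]\|_{L^\infty}+\|f^1-f^2\|_{1,m}+\|N^1-N^2\|_{L^\infty}\Big)(t)\le C\Delta(t),
\]
where $\Delta(t)^2=d_{m'}^2+\int_0^t\|\gamma^1-\gamma^2\|_{L^\infty}^2\dd\tau$. The constant depends on $T$, $\Lambda$ and finitely many norms of the data.
\end{lemma}

\begin{proof}
Put $\bar N=N^1-N^2$ and $z=f^1-f^2$. The exponential formula gives
\[
\|\bar N(t)\|_{L^\infty}^2+\int_0^t\|\partial_t\bar N\|_{L^\infty}^2\dd\tau\le C\Delta(t)^2 .
\]
By Lemma \ref{lem:linear}, $f^2$ is bounded in $C([0,T];\cV)$ and $\partial_tf^2$ is bounded in $L^2(0,T;\cV)$. The functions $z$ and $\partial_tz$ solve the problem of Lemma \ref{lem:linear}(a) for $N^1$, with the respective sources
\[
H_0=D[\bar N]\nabla f^2,\qquad H_1=D[\partial_tN^1]\nabla z+D[\partial_t\bar N]\nabla f^2+D[\bar N]\nabla\partial_tf^2 .
\]
We apply \eqref{eq:lin} first to $z$ and then to $\partial_tz$. Each application costs a fixed number of powers of $\jb{v}$. For any prescribed weight $q$, and $m'$ large enough, we obtain
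\[
\|\partial_tz(t)\|_q^2+\int_0^t\|\partial_tz\|_{1,q}^2\dd\tau\le C\Delta(t)^2 .
\]
Integrating in time gives $\|z(t)\|_{1,q}\le C\Delta(t)$. Since $F^1-F^2=\partial_tz-\dv(cz)$, the choice $q=\max(m,m_1+1)$ and Lemma \ref{lem:lip} finish the proof.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\noindent 1. \textit{The truncated problem}:
Fix the data and define $\mathcal T:\mathcal B_\Lambda\to\mathcal B_\Lambda$ by
\[
\mathcal T\gamma=\max\{-\Lambda,\min\{\Lambda,\Gamma[f_\gamma]\}\}.
\]
By Lemma \ref{lem:stab},
\[
\|(\mathcal T\gamma^1-\mathcal T\gamma^2)(t)\|_{L^\infty}^2\le C\int_0^t\|\gamma^1-\gamma^2\|_{L^\infty}^2\dd\tau .
\]
Some iterate of $\mathcal T$ is therefore a contraction, and $\mathcal T$ has a fixed point $\gamma$. Write $f=f_\gamma$, $N=N_\gamma$ and $g=\partial_tf$. Note that $|\gamma|\le|\Gamma[f]|$.

Let $\mathcal N=1+e^{C_0T}\cW(0)/\inf\omega$, with $C_0$ as in Lemma \ref{lem:energy}. Let $t_*\le T$ be the largest time such that $\|N\|_{L^1}\le\mathcal N$ on $[0,t_*]$. It is positive, because $\|N\|_{L^1}$ is continuous in time and $\|N_0\|_{L^1}\le\mathcal N-1$.

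\smallskip
\noindent 2. \textit{An estimate independent of $\Lambda$}:
We work on $[0,t_*]$ with $m=m_0+3$. Constants may depend on $T$, $\mathcal N$ and the data, but not on $\Lambda$ or $t_*$. By \eqref{eq:lin},
\begin{equation}\label{eq:first}
\sup_{[0,t_*]}\|f\|_m^2+\int_0^{t_*}\cE_m(f)\dd t\le C .
\end{equation}
Put $y=1+\|g\|_m^2$. Lemma \ref{lem:coercive} gives
\[
\cE_m(f)\le C\|f\|_m^2+2\|f\|_m\|g\|_m\le Cy .
\]
By \eqref{eq:lower}, the function $F=g-\dv(cf)$ then satisfies $\|F\|_{m_0}^2\le Cy$. Proposition \ref{prop:key} yields
\begin{equation}\label{eq:gammay}
\|\gamma(t)\|_{L^\infty}^2\le\|\Gamma[f(t)]\|_{L^\infty}^2\le Cy(t).
\end{equation}

By Lemma \ref{lem:linear}(b), $g$ solves the linear problem with $H=D[\gamma N]\nabla f$. As symmetric matrices, $\pm D[\gamma N]\le\|\gamma(t)\|_{L^\infty}\M$. Consequently
\[
\M^{-1}H\cdot H\le\|\gamma(t)\|_{L^\infty}^2\,\M\nabla f\cdot\nabla f .
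\]
Combining this with \eqref{eq:lin} and \eqref{eq:gammay}, we arrive at
\[
y'\le C\big(1+\cE_m(f)\big)\,y .
\]
The coefficient is integrable by \eqref{eq:first}, so $y\le C$. Thus $\|\Gamma[f]\|_{L^\infty}\le\Lambda_*$ on $[0,t_*]$, where $\Lambda_*$ does not depend on $\Lambda$.

\smallskip
\noindent 3. \textit{Removal of the truncation}:
Choose $\Lambda>\Lambda_*$. Then $\gamma=\Gamma[f]$ on $[0,t_*]$, and Lemma \ref{lem:energy} gives $\|N(t_*)\|_{L^1}\le\mathcal N-1$. By continuity, $t_*=T$. Hence $(f,N)$ is a strong solution on $[0,T]$. Its stated properties follow from Lemmas \ref{lem:linear} and \ref{lem:energy}.

\smallskip
\noindent 4. \textit{Uniqueness and stability}:
By the uniqueness in Lemma \ref{lem:linear}(a), every strong solution equals $(f_\gamma,N_\gamma)$ with $\gamma=\Gamma[f]$. Given two strong solutions, apply Lemma \ref{lem:stab} with a value of $\Lambda$ that bounds both growth rates. Then $(\Delta^2)'\le C\Delta^2$, so $\Delta\le Cd_{m'}$. For equal data this gives uniqueness. By uniqueness and Step 2, $\Lambda$ is controlled by $T$ and the data, and the stability estimate follows.
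\end{proof}

\section{Proof of Theorem \ref{thm:breakdown}: Breakdown}\label{sec:proof2}

\begin{proof}[Proof of Theorem \ref{thm:breakdown}]
Let $(f,N)$ be a strong solution on $[0,T]$. Put $\rho=\int f\dd v_\perp$ and $\Pi=\int r^2f\dd v_\perp$.

\smallskip
\noindent 1. \textit{Conserved quantities}:
Testing with the negative part of $f$ shows that $f\ge0$. Mass is conserved, and so is $\cW$, by \eqref{eq:exchange}. Since $\omega\ge\frac12$, we have $\|N(t)\|_{L^1}\le2\cW(0)$.

The matrix $D[N]$ vanishes for $s\notin I$, so $f=f_0$ there. Hence $\int_I\rho\dd s$ is constant in time. For a.e.~$t$ the function $\Pi(t,\cdot)$ belongs to $H^1(\RR)$. It is therefore continuous, and $\Pi(t,s_\pm)=\Pi_0(s_\pm)$.

\smallskip
\noindent 2. \textit{The averaged growth rate}:
Since $\int r\,\partial_rf\dd v_\perp=-2\rho$, we have
\[
\Gamma[f](k)=(k\,\partial_s\Pi-2\rho)\big|_{s=s_1(k)}.
\]
Let $\theta(k)=s_1'(k)/k$, which takes values in $(0,1)$. We change variables to $s=s_1(k)$ and use $k\ge2$. For a.e.~$t$,
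\[
\int_K\theta\,\Gamma[f]\dd k\ge\int_I(\partial_s\Pi-\rho)\dd s=\delta_0 .
\]
Integrating in time and using $\log N\le N$, we conclude that
\[
\delta_0T\le\int_K\theta\,\big(\log N(T)-\log N_0\big)\dd k\le2\cW(0)+\|\log N_0\|_{L^1}.\qedhere
\]
\end{proof}

\appendix
\section{Proofs of Technical Lemmas}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:bessel}}
Write $b_\ell=|\sigma|^2$, where $\sigma(r)$ is the expression inside the modulus in \eqref{eq:b}.

\begin{proof}[Proof of \textup{(a)}]
On the real line, $|J_\ell|\le1$ and $|J_\ell'|\le1$. For $\ell\ne0$, the identity $2\ell J_\ell(x)=x(J_{\ell-1}+J_{\ell+1})(x)$ gives
\[
\frac{\sigma}{r}=\Big(p_++\frac{p_0s_\ell k_\perp}{2\ell}\Big)J_{\ell+1}(k_\perp r)+\Big(p_-+\frac{p_0s_\ell k_\perp}{2\ell}\Big)J_{\ell-1}(k_\perp r).
\]
By \eqref{eq:sl}, this function and its $r$-derivative are uniformly bounded, which proves the claims for $\ell\neq0$. For $\ell=0$, we have $\sigma=(p_+-p_-)rJ_1(k_\perp r)+p_0s_0J_0(k_\perp r)$. The relations $(xJ_1)'=xJ_0$, $J_0'=-J_1$ and $|J_1(x)|\le|x|$ give $|\sigma|\le C\jb{r}$ and $|\sigma'|\le Cr$, as required.
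\end{proof}

\begin{proof}[Proof of \textup{(b)}]
The entire extension is $\sigma(z)\overline{\sigma(\bar z)}$. Let $q=|\ell|$. We claim that
\begin{equation}\label{eq:coeff}
\sigma(z)=z^q\sum_{j\ge0}\sigma_jz^{2j},\qquad|\sigma_j|\le\frac{C^j}{(j!)^2}\big(|\sigma_0|+|\sigma_1|\big).
\end{equation}
If $k_\perp=0$, then $\sigma$ is a multiple of $z^q$ and this is clear. Otherwise, the relations $xJ_{\ell\pm1}=\ell J_\ell\mp xJ_\ell'$ show that $\sigma$ is a linear combination of $J_q(x)$ and $xJ_q'(x)$, where $x=k_\perp z$. Hence
\[
\sigma_j=\alpha_j\beta_j,\qquad\beta_j=\frac{(-1)^j(k_\perp/2)^{q+2j}}{j!\,(q+j)!},
\]
where $\alpha_j$ is affine in $j$, that is, $\alpha_j=j\alpha_1-(j-1)\alpha_0$. For $j\ge1$, both $|\beta_j/\beta_0|$ and $|\beta_j/\beta_1|$ are at most $C^j/(j!)^2$. This proves \eqref{eq:coeff}.

If $\sigma\not\equiv0$, normalise it so that $|\sigma_0|+|\sigma_1|=1$. The even entire functions whose coefficients satisfy this normalisation and the bounds in \eqref{eq:coeff} form a compact family. It does not depend on $k$ or $\ell$, and it does not contain zero. The function $h=z^{-q}\sigma$ therefore satisfies $\int_{1/2}^1|h|^2\dd r\ge1/C$. It also satisfies $|h(z)|\le e^{C|z|}$. We conclude that
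\[
\sup_{|z|\le3R}|\sigma|^2\le C(6R)^{2q}e^{CR}\int_0^1|\sigma|^2\dd r\le e^{C(R+q)^2}\int_0^1b_\ell\dd r .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:quotient}}

\begin{proof}
Let $\lambda_0=U(r_0)/V(r_0)\in[-1,1]$. For $\lambda\in[-1,1]\setminus\{\lambda_0\}$, let $Z(\lambda)$ be the number of zeros of $U-\lambda V$ in $[0,R]$. These zeros lie in the disc $|z-r_0|\le R$. On the disc $|z-r_0|\le2R$ we have $|U-\lambda V|\le e^\Lambda V(r_0)$, while $|U-\lambda V|(r_0)=|\lambda-\lambda_0|V(r_0)$. Jensen's formula gives
\[
Z(\lambda)\log2\le\Lambda+\log\frac1{|\lambda-\lambda_0|}.
\]
By the Banach indicatrix formula, $\Var_{[0,R]}(U/V)=\int_{-1}^1Z(\lambda)\dd\lambda\le C(1+\Lambda)$.
\end{proof}

\end{document}
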